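# The Exact Trade-off between Encoding Weights and Straggler Resilience in Distributed Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coding protects a distributed matrix product against stragglers, but combining many submatrices destroys the sparsity of the inputs. Suppose that $\mathbf A$ and $\mathbf B$ are split into $k_A$ and $k_B$ block-columns, and that each of $n$ worker nodes multiplies a combination of at most $\omega_A$ blocks of $\mathbf A$ by a combination of at most $\omega_B$ blocks of $\mathbf B$. Das, Ramamoorthy, Love and Brinton gave a scheme that tolerates $s=n-k_Ak_B$ stragglers when $s<\omega_A\omega_B$ and $s\le\max(k_A,k_B)$. They later proved a counting bound on $\omega_A\omega_B$ and met it for a range of parameters. We determine the largest tolerable number of stragglers exactly, by a closed formula valid for all $k_A,k_B,\omega_A,\omega_B$ and all $n\ge k_Ak_B$. In particular, we characterize the weights that permit the optimal recovery threshold $k_Ak_B$, and we show that the counting bound is not always attainable. The optimal schemes have deterministically constructed supports and random coefficients.

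## I. Introduction

Large matrix products are routinely divided among many worker nodes, and a few slow or failed nodes, called stragglers, can then delay the whole job. Coding removes this dependence. If $\mathbf A$ and $\mathbf B$ are split into $k_A$ and $k_B$ block-columns, polynomial codes [1] recover $\mathbf A^T\mathbf B$ from any $k_Ak_B$ nodes. However, every encoded block is then a combination of all the blocks of its matrix, which is costly for sparse inputs.

Das, Ramamoorthy, Love and Brinton [2] showed that this threshold can be kept with far fewer blocks in each combination, provided that there are few stragglers. Their result raises a natural question: for a given number of nodes and given limits on the number of combined blocks, how many stragglers can be tolerated? We answer this question for all parameters.

Section II describes the model, earlier work and our result. Section III proves the converse, and Section IV constructs matching schemes. Section V draws consequences for the optimal threshold, and Section VI concludes. The longer proofs are in the Appendix.

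## II. Problem Formulation, Background and Summary of Contributions

### A. Problem Formulation

Partition the real matrices $\mathbf A=[\mathbf A_0\ \cdots\ \mathbf A_{k_A-1}]$ and $\mathbf B=[\mathbf B_0\ \cdots\ \mathbf B_{k_B-1}]$ into block-columns. There are $n\ge k_Ak_B$ worker nodes. Node $i$ receives
$$\tilde{\mathbf A}_i=\sum_u r^A_{i,u}\mathbf A_u,\qquad \tilde{\mathbf B}_i=\sum_v r^B_{i,v}\mathbf B_v$$
and returns $\tilde{\mathbf A}_i^T\tilde{\mathbf B}_i$. Its result is one linear equation in the unknowns $\mathbf A_u^T\mathbf B_v$, with coefficient vector $\mathbf r_i^A\otimes\mathbf r_i^B$.

**Definition 1.** Let $1\le\omega_A\le k_A$ and $1\le\omega_B\le k_B$. A scheme has *weights* $(\omega_A,\omega_B)$ if every $\mathbf r_i^A$ has at most $\omega_A$ nonzero entries and every $\mathbf r_i^B$ has at most $\omega_B$. It is *resilient to $s$ stragglers* if any $n-s$ of the vectors $\mathbf r_i^A\otimes\mathbf r_i^B$ span $\mathbb R^{k_Ak_B}$. We write $s^*$ for the largest such $s$ over all schemes with these weights.

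The best recovery threshold at the given weights is therefore $n-s^*$.

### B. Background and Literature Review

**Low-weight encodings.** Theorem 2 of [2] gives resilience to $s=n-k_Ak_B$ stragglers when $s\le\max(k_A,k_B)$. Taking $k_A\ge k_B$, it uses weights with $\omega_A\ge\omega_B$, $1<\omega_A<k_A$, $1<\omega_B<k_B$ and $\omega_A\omega_B>s$. We adopt two ideas from that paper: grouping the nodes into classes with cyclically shifted supports, and deducing decodability from the marriage theorem.

**The counting bound.** Every unknown must occur in at least $s+1$ results. For $n=k_Ak_B+s$, the same authors [3], [4] deduce that
$$\omega_A\omega_B\ge\hat\omega:=\left\lceil k_Ak_B(s+1)/n\right\rceil .$$
They meet this bound for matrix-vector products ($k_B=1$) with $s\le k_A$. The paper [4], which is the closest to ours, also meets it for a range of matrix-matrix parameters. Our supports for $\mathbf A$ follow the layout of their matrix-vector scheme. For $k_B=1$, attainability for every $s$ also follows from the sparsest balanced MDS generator matrices of Dau, Song, Dong and Yuen [5]. That result does not cover matrix-matrix products, where every support must be a Cartesian product.

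**Other sparse schemes.** Random Khatri–Rao product codes [6] have a variant with random sparse supports [7]. The schemes in [8], [9] use finer partitions and several tasks per node. The scheme in [10] trades weight against threshold while also splitting the common dimension of the matrices. The last three lie outside Definition 1.

**Combinatorial tools.** Our converse uses iterated rounding in the manner of Schönheim [11]. McEliece and Taylor [12] showed that a bound of this kind is exact for covering a torus once by squares. Here we need a multiple covering that also expands. For this we use a theorem of M. Hall [13], in the way it is used to rearrange juggling sequences [14], and the rounding of partial sums familiar from cyclic scheduling [15].

### C. Summary of Contributions

- With $R=\lfloor n\omega_A/k_A\rfloor$ and $C=\lfloor n\omega_B/k_B\rfloor$, we prove for all parameters (Theorem 1) that
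$$s^*=\min\left\{n-k_Ak_B,\ \ R-k_B,\ \ C-k_A,\ \ \left\lfloor\frac{R\,\omega_B}{k_B}\right\rfloor-1,\ \ \left\lfloor\frac{C\,\omega_A}{k_A}\right\rfloor-1\right\}.\tag{1}$$
- The formula decides which weights permit the threshold $k_Ak_B$, with no restriction on $s$ and no divisibility assumption. For all other weights it gives the best possible threshold.
- The bound $\hat\omega$ can be unattainable even when it factors into admissible weights (Example 2).

## III. Limits on Straggler Resilience

In the proofs we abbreviate
$$p=k_A,\quad q=k_B,\quad a=\omega_A,\quad b=\omega_B,\quad k=pq,\quad x=a/p,\quad y=b/q .$$
Thus $R=\lfloor nx\rfloor$ and $C=\lfloor ny\rfloor$. An integer $s\ge 0$ is at most the right side of (1) exactly when
$$n\ge k+s,\qquad R\ge s+q,\qquad C\ge s+p,\qquad Ry\ge s+1,\qquad Cx\ge s+1.\tag{2}$$

Identify $\mathbf A_u^T\mathbf B_v$ with the cell $(u,v)$ of the grid $\mathbb Z_p\times\mathbb Z_q$. A *rectangle* is the product of any set of $a$ rows and any set of $b$ columns. An *assignment* gives each node a rectangle. A scheme *follows* the assignment if each $\mathbf r_i^A$ and $\mathbf r_i^B$ vanishes outside the rows and the columns, respectively, of node $i$. Every scheme with weights $(a,b)$ follows some assignment. Let $N(X)$ be the number of nodes whose rectangles meet a set $X$ of cells.

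**Lemma 1.** If a scheme that follows an assignment is resilient to $s$ stragglers, then
$$N(X)\ge |X|+s\tag{3}$$
for every nonempty $X$. Conversely, suppose that (3) holds for every nonempty $X$. If the permitted coefficients are drawn independently from a continuous distribution, the scheme is resilient to $s$ stragglers with probability one.

*Proof.* Whichever $s$ nodes are removed, the remaining vectors must span $\mathbb R^X$ after projection onto the coordinates in $X$. So at least $|X|$ remaining rectangles meet $X$, which gives (3).

For the converse, remove any $s$ nodes. By (3) and the marriage theorem, the cells can be matched to distinct remaining nodes whose rectangles contain them. The determinant of the $k$ matched vectors is a polynomial in the permitted coefficients. It equals $\pm1$ when the node matched to $(u,v)$ uses the unit vectors $\mathbf e_u$ and $\mathbf e_v$. Hence it is nonzero almost surely. There are only finitely many sets of stragglers. ∎

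**Lemma 2.** Resilience to $s$ stragglers implies (2).

*Proof.* Applying (3) to the whole grid gives $n\ge k+s$. Each rectangle meets $a$ rows, so some row meets at most $R$ rectangles. Applying (3) to that row gives $R\ge s+q$. Each of its $q$ cells lies in at least $s+1$ rectangles, and a rectangle contains at most $b$ of these cells. Hence $Rb\ge(s+1)q$. The other two inequalities follow by symmetry. ∎

## IV. Proposed Approach for Matrix-matrix Multiplication

### A. Homogeneous System

Call a set of cells *basic* if it is a single cell, a full row, a full column or the whole grid. We first describe assignments for which it suffices to check (3) on basic sets. We then build such an assignment whenever (2) holds.

We use the following standard fact. For $1\le\ell\le m$, a nonempty set $U\subseteq\mathbb Z_m$ meets at least
$$\min(m,\ |U|+\ell-1)\tag{4}$$
of the $m$ cyclic intervals of length $\ell$. Indeed, increasing $\ell$ by one replaces the set $Y$ of their starting points by $Y\cup(Y-1)$, which is larger unless $Y=\mathbb Z_m$.

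#### 1) Structure of the Job Assignment

Divide the nodes into classes $j\in\mathbb Z_p$ of sizes $n_j=q+\sigma_j$, where $\sigma_j\ge0$. Every node of class $j$ receives the rows $S_j=\{j,\dots,j+a-1\}$. Row $u$ is therefore used by the classes in $J_u=\{u-a+1,\dots,u\}$.

An integer *table* $(d_{jv})$ prescribes how many nodes of class $j$ receive column $v$. It must satisfy $1\le d_{jv}\le n_j$ and $\sum_v d_{jv}=n_jb$. The next claim realizes one row of the table.

**Claim 1.** Let $m\ge q$, and let $d_0,\dots,d_{q-1}$ be integers in $[1,m]$ with sum $mb$. For a family of sets of columns, let $\nu(V)$ count the members that meet $V$.

(a) There is a family of $m$ sets of $b$ columns, with each $v$ in exactly $d_v$ of them, such that
$$\nu(V)\ge\min(m,\ d_v+|V|-1)\tag{5}$$
whenever $v\in V$ and $d_v\le d_{v'}+1$ for all $v'\in V$.

(b) If $b\le d_v\le b+m-q$ for all $v$, the family can be chosen so that (5) holds whenever $v\in V$.

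*Proof.* (a) M. Hall's theorem [13] states that if $d_0,\dots,d_{m-1}\in\mathbb Z_m$ have sum zero, then there is an enumeration $\pi_0,\dots,\pi_{m-1}$ of $\mathbb Z_m$ such that the elements $\pi_v+d_v$ are distinct. Apply it with $d_v=0$ for $v\ge q$. Let $Q_v\subseteq\mathbb Z_m$ be the arc of length $d_v$ that starts at $\pi_v$.

The indicator of $Q_v$ changes by $[i=\pi_v]-[i=\pi_v+d_v]$ from $i-1$ to $i$. These changes sum to zero over $v$. So all points lie in the same number of arcs, and this number is $b$. Take $\{v:i\in Q_v\}$ as the $i$-th set. Then $\nu(V)=|\bigcup_{v'\in V}Q_{v'}|$.

If $\nu(V)<m$, cut the circle at an uncovered point. The arcs indexed by $V$ become intervals with distinct left ends and distinct right ends. None of the others lies inside $Q_v$, since its length would then be at most $d_v-2$. So each of the others has its left end to the left of $Q_v$ or its right end to the right of $Q_v$. This gives $|V|-1$ distinct covered points outside $Q_v$.

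(b) Take the $q$ cyclic intervals of length $b$. For the other $m-q$ sets, list each $v$ consecutively $d_v-b$ times and deal the list out cyclically. No set receives a column twice, because $d_v-b\le m-q$. If $|V|>q-b$, every set meets $V$. Otherwise at least $b+|V|-1$ intervals meet $V$ by (4), and so do at least $d_v-b$ other sets. ∎

In each class we use (b) when it applies, and (a) otherwise. We call the result the *class assignment* of the table. Columns are ordered as $0<1<\dots<q-1$.

**Lemma 3.** Suppose that a class assignment satisfies (3) on all basic sets and that one of the following holds.

- **(A)** We have $d_{jv}\le b+\sigma_j$ for all $j,v$. Moreover, in each class $j$, either $d_{jv}\ge b$ for all $v$, or $d_{jv}\le d_{jv'}+1$ for all $v<v'$.
- **(B)** We have $d_{jv}\ge\sigma_j+1$ for all $j,v$.

Then (3) holds for every nonempty $X$.

**Lemma 4.** Suppose that an assignment consists of the $k$ translates of $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ and $n-k$ arbitrary additional rectangles. If it satisfies (3) on all basic sets, then (3) holds for every nonempty $X$.

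Both lemmas are proved in Appendix A.

#### 2) Choice of the Table

We obtain the table by rounding a real one.

**Claim 2.** Let $(d^*_{jv})$ be a real $p\times q$ array with integer row sums and integer column sums. Suppose that, for some $0\le e<q$, its first $e$ columns are identical and its last $q-e$ columns are identical. Then there is an integer array $(d_{jv})$ with the same row sums such that $|\sum_{j\in J}(d_{jv}-d^*_{jv})|<1$ for every $v$ and every cyclic interval $J\subseteq\mathbb Z_p$.

*Proof.* For $j\ge0$ let $G_v(j)=\sum_{0\le i<j}d^*_{iv}$, with $i$ read modulo $p$. Put
$$\hat G_v(j)=\left\lfloor G_v(j)+\frac ve\right\rfloor\quad(v<e),\qquad \hat G_v(j)=\left\lceil G_v(j)-\frac{v-e}{q-e}\right\rceil\quad(v\ge e).$$
Hermite's identity gives $\sum_v\hat G_v(j)=\lfloor eG_0(j)\rfloor+\lceil(q-e)G_{q-1}(j)\rceil$. This equals $\sum_vG_v(j)$, because the latter is an integer. So $d_{jv}=\hat G_v(j+1)-\hat G_v(j)$ has the required row sums. It has period $p$ in $j$, because the column sums are integers. For fixed $v$, all the errors $\hat G_v(j)-G_v(j)$ lie in one half-open interval of length one, which proves the bound. ∎

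Thus rounding preserves every integer bound on an entry or on a sum over a cyclic interval. Also, $d^*_{jv}\le d^*_{jv'}$ implies $d_{jv}\le d_{jv'}+1$.

Now assume (2) with $s\ge1$. Put
$$\lambda=s+1,\qquad z=n-k\ge1,\qquad f=nx-R,\qquad g=ny-C .$$
The numbers $f$ and $g$ are also the fractional parts of $zx$ and $zy$, and $fp$ and $gq$ are integers. Define
$$\Gamma=\lambda+fy+gx-nxy=gx-(Ry-\lambda)=fy-(Cx-\lambda).\tag{6}$$
By (2), $\Gamma\le\min(gx,fy)$.

Call the parameters *critical* if $\Gamma>fg/z$. In that case $f,g>0$, so $a<p$ and $b<q$. Set $\theta=\Gamma/(fg)$ for critical parameters and $\theta=1/z$ otherwise. Using $f\le zx$ and $g\le zy$ in the second case, we always have
$$\theta\ge1/z,\qquad\theta fg\ge\Gamma,\qquad\theta f\le x,\qquad\theta g\le y.\tag{7}$$

> **Algorithm 1: Class assignment**
>
> 1. Let $\sigma_j$ be the number of integers $0\le i<z$ with $ia\equiv j\pmod p$.
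> 2. Let $p'=p/\gcd(a,p)$. Call $j$ *active* if $\gcd(a,p)$ divides $j$. Put $h_j=1/p'+\theta(\sigma_j-z/p')$ for active $j$, and $h_j=0$ otherwise.
> 3. Call column $v$ *heavy* if $v<gq$, and *light* otherwise. Put $\beta_v=1-g$ for heavy $v$ and $\beta_v=-g$ for light $v$.
> 4. Round the array $d^*_{jv}=n_jy+\beta_vh_j$ by Claim 2.
> 5. Output the class assignment of the resulting table.

**Example 1.** Let $(k_A,k_B,\omega_A,\omega_B)=(4,8,3,3)$, $n=43$ and $s=11$. Then $R=32$, $C=16$ and $\theta=3$. The class sizes are $11,10,11,11$. The table has the row $(2,4,\dots,4)$ for class $1$ and the row $(5,4,\dots,4)$ for each other class. Every cell lies in at least $12$ rectangles, and (A) holds. So any $32$ of the $43$ nodes suffice. At these weights, the guarantee of [2] stops at $8$ stragglers.

For critical parameters we need a condition that keeps the entries of the table at most $n_j$. We state it together with its counterpart under the exchange of $\mathbf A$ and $\mathbf B$:
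$$(1-g)\theta\le n(1-y)/p,\tag{8a}$$
$$(1-f)\theta\le n(1-x)/q.\tag{8b}$$

**Lemma 5.** Algorithm 1 produces an assignment that satisfies (3) for every nonempty $X$ in each of the following cases.

(i) The parameters are not critical.

(ii) They are critical, $b\ge2$, inequality (8a) holds, and either $\theta\le b-1$ or $Cx=\lambda$.

The proof is in Appendix B. One family of parameters needs a different construction, which is given in Appendix C.

**Lemma 6.** Suppose that the parameters are critical, that $a,b,\theta\ge2$ and $Ry=Cx=\lambda$, and that both (8a) and (8b) fail. Then some assignment satisfies (3) for every nonempty $X$.

#### 3) The Exact Straggler Resilience

**Theorem 1.** For all $1\le\omega_A\le k_A$, $1\le\omega_B\le k_B$ and $n\ge k_Ak_B$, the largest number of stragglers that a scheme with weights $(\omega_A,\omega_B)$ can tolerate is given by (1).

*Proof.* By Lemma 2, it remains to achieve every $s$ that satisfies (2). For $s=0$ an uncoded scheme suffices, so let $s\ge1$. Lemmas 1 and 5(i) settle all parameters that are not critical. These include the case $q=1$, where $g=0$.

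Suppose that $b=1$. Then (2) also holds for the problem with the same $p,a,s$, a single column and $C$ nodes, because $C\ge s+p$ and $\lfloor Cx\rfloor\ge s+1$. Since $qC\le n$, we can use a separate copy of that scheme for each column.

Exchanging $\mathbf A$ and $\mathbf B$ preserves (2), $\Gamma$ and $\theta$, and it swaps (8a) with (8b). In particular, the case $a=1$ is settled too. We may now assume that the parameters are critical, with $2\le a<p$ and $2\le b<q$. By Lemma 1, it suffices to show that Lemma 5(ii) or Lemma 6 applies, possibly after the exchange.

*Case 1: $\theta>ab/(a+b)$.* If $Cx>\lambda$, then $Cx-\lambda\ge1/p$, so $fy\ge\Gamma+1/p$ by (6). Using $g\ge1/q$ and $\Gamma\le gx$, we obtain
$$\frac1\theta=\frac{fg}{\Gamma}\ge\frac gy+\frac{g}{yp\Gamma}\ge\frac1b+\frac1a,$$
a contradiction. Hence $Cx=\lambda$, and likewise $Ry=\lambda$.

Now (6) gives $\theta=a/(fp)=b/(gq)$. So $\min(a,b)/\theta$ is a positive integer. It is less than $2$, since $ab/(a+b)\ge\min(a,b)/2$. Therefore $\theta=\min(a,b)\ge2$. If (8a) or (8b) holds, Lemma 5(ii) applies. Otherwise Lemma 6 applies.

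*Case 2: $\theta\le ab/(a+b)$ and $a+b>\min(a^2,b^2)$.* By symmetry, assume $a+b>b^2$. Then $\theta<a/b\le a-1$. By (2) and (6),
$$a\le p-1\le C-\lambda=C(1-x)+fy-\Gamma<ny(1-x)+f .$$
Consequently $n(1-x)/q>(a-f)/b\ge(1-f)a/b>(1-f)\theta$. Thus (8b) holds, and Lemma 5(ii) applies after the exchange.

*Case 3: $\theta\le ab/(a+b)$ and $a+b\le\min(a^2,b^2)$.* Here $\theta\le b-b^2/(a+b)\le b-1$, and likewise $\theta\le a-1$. It is therefore enough that (8a) or (8b) holds.

Suppose that both fail. Since $\Gamma>0$, we have $\lambda>nxy-2$. Since also $1-xy\le(1-x)+(1-y)$,
$$k-1\le n-\lambda<n(1-x)+n(1-y)+2<\theta(p+q)+2 .$$
On the other hand,
$$\theta+\frac12\le\frac{ab}{a+b}+\frac12\le\frac{(a+1)(b+1)}{a+b+2}\le\frac{pq}{p+q},$$
where the middle inequality reduces to $(a-b)^2\ge0$. As $p+q\ge6$, this gives $\theta(p+q)\le k-3$, a contradiction. ∎

### B. Extension to Heterogeneous System

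As in [2], a node with $c_i$ times the storage and speed of the weakest type can be treated as $c_i$ nodes of that type, where $c_i$ is an integer.

**Corollary 1.** Suppose that node $i$ can process $c_i$ tasks and that $n=\sum_ic_i\ge k_Ak_B$. There are tasks of weights $(\omega_A,\omega_B)$ such that any $n-s^*$ completed tasks determine $\mathbf A^T\mathbf B$, with $s^*$ given by (1). This count includes the completed tasks of nodes that have not finished.

*Proof.* Distribute the $n$ tasks from Theorem 1 in any way that gives $c_i$ of them to node $i$. ∎

## V. Properties of the Proposed Schemes

For $\omega_A\omega_B<k$, let $s_{\max}$ be the largest $s$ that can be tolerated with $n=k+s$ nodes, that is, at the optimal threshold. Every smaller $s$ is then achieved by deleting nodes. The counting bound of [4] says that
$$s_{\max}\le\hat s:=\left\lfloor\frac{k(\omega_A\omega_B-1)}{k-\omega_A\omega_B}\right\rfloor .$$
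Table I compares this bound and the guarantee of [2] with the exact value.

**Table I.** Number of stragglers at the recovery threshold $k_Ak_B$.

| $(k_A,k_B)$ | $(\omega_A,\omega_B)$ | Guarantee of [2] | Upper bound $\hat s$ of [4] | Exact value $s_{\max}$ |
|---|---|---|---|---|
| $(5,3)$ | $(2,2)$ | 3 | 4 | 3 |
| $(4,8)$ | $(3,3)$ | 8 | 11 | 11 |
| $(10,10)$ | $(4,4)$ | 10 | 17 | 17 |
| $(10,10)$ | $(9,2)$ | 10 | 20 | 12 |
| $(10,10)$ | $(7,7)$ | 10 | 94 | 93 |
| $(10,10)$ | $(8,8)$ | 10 | 175 | 175 |

For moderate weights, the hypothesis $s\le\max(k_A,k_B)$ of [2] is unnecessary, and the counting bound is off by at most one.

**Corollary 2.** If $2\le\omega_A\le k_A/2$ and $2\le\omega_B\le k_B/2$, then $\max(\omega_A\omega_B-1,\ \hat s-1)\le s_{\max}\le\hat s$.

*Proof.* Let $n=k+s$. The condition $s\le\hat s$ is equivalent to $nxy\ge s+1$, which follows from (2). It is also equivalent to $s(1-xy)\le ab-1$. For such $s$ we have $s(1-x)<ab\le(a-1)q$, which gives $R\ge s+q$.

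If $s\le ab-1$, then $Ry\ge aqy\ge s+1$. If $s\le\hat s-1$, then $nxy\ge s+2-xy$, so $Ry>nxy-y>s+1$. The conditions on $C$ follow by symmetry. ∎

In the sparse model of [2], the cost per node is approximately proportional to $\omega_A\omega_B$. The least feasible product can now be found by testing (2) for each pair of weights. It can exceed $\hat\omega$.

**Example 2.** Let $k_A=5$, $k_B=3$, $s=4$ and $n=19$, so that $\hat\omega=4$. The weights $(2,2)$ give $R=7$ and $Ry=14/3<5$. The choice $\omega_A=1$ gives $R=3<7$, and $\omega_B=1$ gives $C=6<9$. The weights $(3,2)$ satisfy (2). Hence the least feasible product is $6$.

## VI. Conclusion

We have determined the optimal straggler resilience of coded matrix multiplication for every pair of encoding weights. The only obstructions come from counting the nodes that serve one unknown, one row or column of unknowns, or all of them.

The result concerns exact recovery, and we prove no bound on the condition numbers of the decoding matrices. Finding well-conditioned coefficients on these supports is a natural next step. Another is to bound only the product of the two weights at each node, so that different nodes may use rectangles of different shapes.

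## Appendix

### A. Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* Fix a nonempty $X$. Let $V_j$ be the set of columns $v$ such that $(u,v)\in X$ for some $u\in S_j$. Let $\nu_j$ be the number of nodes of class $j$ whose columns meet $V_j$, so that $N(X)=\sum_j\nu_j$. Put
$$F=\bigcap_jV_j,\qquad P=\Big(\bigcup_jV_j\Big)\setminus F,\qquad\varepsilon_j=\nu_j-|V_j| .$$
If $V_j\neq\emptyset$, then (5) applies to a column of $V_j$ with least $d_{jv}$. Since $d_{jv}\ge1$ and $n_j\ge q$, every $\varepsilon_j$ is nonnegative.

Suppose that $X$ has $c$ cells in column $v$. If $v\in F$, then $v$ lies in $p\ge c$ of the sets $V_j$. If $v\in P$, it lies in fewer than $p$ of them, and hence in at least $c+a-1$ of them by (4). Therefore
$$N(X)-|X|\ge\sum_j\varepsilon_j+(a-1)|P| .\tag{9}$$

Call $(u,v)\in X$ an *anchor* if $\varepsilon_j\ge d_{jv}-|P|$ for all $j\in J_u$, and $\varepsilon_j\ge d_{jv}-1$ for at least one $j\in J_u$. For an anchor, (9) gives
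$$N(X)-|X|\ge\sum_{j\in J_u}d_{jv}-1=N(\{(u,v)\})-1 .\tag{10}$$
The right side is at least $s$, so finding an anchor completes the proof. Call a class *open* if $0<\nu_j<n_j$. A class that is not open and has $V_j\ne\emptyset$ has $\nu_j=n_j$.

*Case 1: No class is open.* If $F\ne\emptyset$, then $N(X)=n\ge k+s$. Otherwise choose a row $u$ that meets $X$. For $j\in J_u$ we have $\varepsilon_j\ge n_j-|P|$. By (9),
$$N(X)-|X|\ge\sum_{j\in J_u}n_j-|P|\ge(s+q)-q=s .$$

*Case 2: Some class $j_0$ is open and $F=\emptyset$.* Choose $v\in V_{j_0}$ with least $d_{j_0v}$, and choose $u\in S_{j_0}$ with $(u,v)\in X$. By (5), $\varepsilon_{j_0}\ge d_{j_0v}-1$. Every $j\in J_u$ has $\nu_j\ge d_{jv}$ and $|V_j|\le|P|$. So $(u,v)$ is an anchor.

*Case 3: Some class is open and $F\ne\emptyset$.* Under (B), inequality (5) gives $\varepsilon_j\ge\sigma_j$ for every $j$. Hence $N(X)-|X|\ge n-k\ge s$.

Now assume (A). Some node of an open class uses no column of $F$. Hence $|F|\le q-b\le n_j-d_{jv}$ for all $j,v$. Let $v$ be the least column that belongs to $V_j$ for some open class $j$, and let $j_0$ be such a class. Consider any $j$ with $v\in V_j$.

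- If $j$ is open, then $v=\min V_j$. By (A) and Claim 1, inequality (5) applies to $v$, so $\varepsilon_j\ge d_{jv}-1$.
- If $j$ is not open, then $\varepsilon_j\ge n_j-|F|-|P|\ge d_{jv}-|P|$.

If $P\ne\emptyset$, any cell $(u,v)\in X$ with $u\in S_{j_0}$ is therefore an anchor. If $P=\emptyset$, then $v$ belongs to every $V_j$. In that case (9), together with (3) for the full column $v$, gives $N(X)-|X|\ge\sum_jd_{jv}-p\ge s$. ∎

*Proof of Lemma 4.* Let $N_0(X)$ count the translates that meet $X$. Every cell lies in exactly $ab$ translates, and hence in at least $s+1-ab$ additional rectangles. So we are done whenever
$$N_0(X)\ge|X|+ab-1 .\tag{11}$$

The translates alone form the class assignment with $\sigma_j=0$ and $d_{jv}=b$, which satisfies (A). Apply the notation of the preceding proof to them. If some class is open and $P\ne\emptyset$, Cases 2 and 3 produce an anchor without using the hypothesis on basic sets. Then (10) gives (11).

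If no class is open, a translate meets $X$ exactly when it shares a row with $X$. If $P=\emptyset$, a translate meets $X$ exactly when it shares a column with $X$. These two situations are symmetric, so we treat the first. Let $U$ be the set of rows that meet $X$. By (4), either $N_0(X)=k$ or $N_0(X)\ge q(|U|+a-1)$.

Suppose that $N_0(X)=k$. If every rectangle meets $X$, then $N(X)=n\ge k+s$. Otherwise $|X|\le k-ab$, and (11) holds.

Suppose instead that $N_0(X)\ge q(|U|+a-1)$, and fix $u\in U$. If at least $b$ cells of row $u$ lie outside $X$, then $N_0(X)-|X|\ge q(a-1)+b\ge ab$, and (11) holds. Otherwise every rectangle that meets row $u$ also meets $X$. At least $s+q-aq$ additional rectangles meet this row, so $N(X)\ge q|U|+s\ge|X|+s$. ∎

### B. Proof of Lemma 5

**Basic sets.** We have $\sum_v\beta_v=0$ and $\sum_jh_j=1$. So $(d^*_{jv})$ has row sums $n_jb$ and column sums $ny+\beta_v\in\{C,C+1\}$. In particular, Claim 2 applies.

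The sum $\sum_{j\in J_u}\sigma_j$ counts the integers in $[0,za)$ that are congruent to $u$ modulo $p$. Hence $\sum_{j\in J_u}n_j=R+\xi$ for some $\xi\in\{0,1\}$. Since $J_u$ contains $xp'$ active classes, $\sum_{j\in J_u}h_j=x+\theta(\xi-f)$. Write $\beta_v=\eta-g$ with $\eta\in\{0,1\}$. By (6) and (7),
$$\sum_{j\in J_u}d^*_{jv}=\lambda+(\theta fg-\Gamma)+\xi(y-\theta g)+\eta(x-\theta f)+\xi\eta\theta\ \ge\ \lambda .$$
These integer bounds survive rounding, and with (2) they give (3) on all basic sets. By Lemma 3, it remains to verify that $1\le d_{jv}\le n_j$ and that (A) or (B) holds.

**Case (i).** Note that $d^*_{jv}=b+\sigma_jy+\beta_vh_j$. The number $zy+\beta_v$ is $\lfloor zy\rfloor$ or $\lceil zy\rceil$, so it lies in $[0,z]$. Checking the two endpoints therefore shows that
$$0\le h_j\le\sigma_j/z\quad\Longrightarrow\quad b\le d^*_{jv}\le b+\sigma_j\ \text{ for all }v.\tag{12}$$
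In case (i) we have $h_j=\sigma_j/z$ for every $j$. So the entries lie in the required range and (A) holds.

**Case (ii).** An inactive class has $\sigma_j=0$ and $d^*_{jv}=b$, which is compatible with both (A) and (B). We consider only active classes from now on.

Since $f>0$, the number $z/p'$ is not an integer. Write $z/p'=\sigma+\phi$, where $\sigma$ is an integer and $1/p'\le\phi<1$. Put $h=1/p'+\theta(1-\phi)$. An active class is either *large*, with $\sigma_j=\sigma+1$ and $h_j=h$, or *small*, with $\sigma_j=\sigma$ and $h_j=h-\theta$. From $1/p'\le\phi$ and $\theta\ge1/z$ we get
$$0<h\le\max(1,\theta),\qquad h-\theta\le\sigma/z .\tag{13}$$

*Lower bounds and ordering.* By (7) and (13), $gh\le g\theta+g\sigma/z\le(\sigma+1)y$. So $d^*_{jv}\ge b$ in large classes. If $h\ge\theta$, then (12) applies to the small classes. If $h<\theta$, the entries of a small class are nondecreasing in $v$ and exceed $b-\theta$. In all cases $d^*_{jv}>b-\theta$, and the rounded table satisfies the second sentence of (A).

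*Spread of the entries.* Put
$$t_{jv}=b+\sigma_j-d^*_{jv}=\sigma_j(1-y)-\beta_vh_j .$$
If all $t_{jv}\ge0$, the rounded table satisfies (A). If all $t_{jv}\le b-1$, it satisfies (B). Let $t=\sigma(1-y)+g(h-\theta)$ and $c=1-y+g\theta$. By (7), $0<c\le1$. The values of $t_{jv}$ are as follows.

| | light column | heavy column |
|---|---|---|
| small class | $t$ | $t+\theta-h$ |
| large class | $t+c$ | $t+c-h$ |

The large-light value is positive, because there $\beta_vh_j<0$. The small-heavy value is nonnegative for the same reason if $h<\theta$, and by (12) if $h\ge\theta$. So only $t$ and $t+c-h$ can be negative. By (13), no value in the table exceeds either of these two by more than $\max(1,\theta)$.

*Upper bounds.* The inequality $d^*_{jv}\le n_j$ is equivalent to $\beta_vh_j\le n_j(1-y)$. It is automatic when $t_{jv}\ge0$, so two types of entries remain. Note that $n_j(1-y)\ge q-b\ge1$. For a small class and a light column, $\beta_vh_j=g(\theta-h)<y<1$. For a large class and a heavy column, we have $n_j\ge n/p$, so (13) and (8a) give
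$$(1-g)h\le\max\{1,(1-g)\theta\}\le n_j(1-y).$$

*Conclusion.* Suppose first that $\theta\le b-1$. Then $d^*_{jv}>b-\theta\ge1$. If some $t_{jv}$ is negative, then all of them are less than $\max(1,\theta)\le b-1$. So (A) or (B) holds.

Suppose finally that $\theta>b-1$ and $Cx=\lambda$. By (6), $\theta=y/g=b/(gq)$. Since $b/2\le b-1$, this forces $gq=1$ and $\theta=b$. Also, $p'$ divides $C$, because $Cx$ is an integer. In an active class, every light entry equals
$$b+\frac{zy-g}{p'}=b+\frac{C-bp}{p'},$$
which is an integer. The single heavy entry is then an integer too, because the row sum is an integer.

Hence $d^*_{jv}>b-\theta=0$ implies $d^*_{jv}\ge1$. If some $t_{jv}$ is negative, it is at most $-1$, and then all of them are at most $b-1$. Again (A) or (B) holds. ∎

### C. Proof of Lemma 6

Put
$$e_A=fp,\qquad e_B=gq,\qquad R'=R-aq,\qquad C'=C-bp,\qquad\mu=\lambda-ab .$$
These are integers, with $e_A,e_B\ge1$, $R'=\lfloor zx\rfloor$ and $C'=\lfloor zy\rfloor$. The hypotheses and (6) give
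$$za=R'p+e_A,\qquad zb=C'q+e_B,\qquad\mu=R'y=C'x\ge0,\qquad\theta=\frac a{e_A}=\frac b{e_B}.$$
Let $D=ab/\theta=e_Ab=e_Ba$. We will cover every cell at least $\mu$ times by $z$ rectangles. For this we need the inequalities
$$\mu+D\le C'+e_B,\qquad\mu+D\le R'+e_A,\qquad R'+e_A+C'+e_B\le z+\mu+D .\tag{14}$$

We have $z-\mu\ge ab-1$ by (2), and $(q-1)e_B\ge b$. Therefore
$$q(C'+e_B-\mu)=(z-\mu)b-\mu(q-b)+(q-1)e_B\ge ab^2-\mu(q-b).$$
Since $g\theta=y$, the failure of (8a) means that $n(1-y)/p<\theta-y$. Together with $\mu\le nxy-ab$, this gives $\mu(q-b)<ab(\theta-y-q+b)$. Since $2\le\theta\le b<q$, we obtain
$$q(C'+e_B-\mu)>ab\left(q-\theta+\frac\theta q\right)=qD+ab(q-\theta)\left(1-\frac1\theta-\frac1q\right)\ge qD .$$
This proves the first inequality in (14). The second follows in the same way from the failure of (8b). The third follows by adding
$$z-R'-C'+\mu\ge(z-R')(1-y)\ge0\qquad\text{and}\qquad D=\frac{e_Ab+e_Ba}{2}\ge e_A+e_B .$$

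Call the last row and the last column *special*. Identify the other, *ordinary*, rows and columns with $\mathbb Z_{p-1}$ and $\mathbb Z_{q-1}$. Put
$$m_1=C'+e_B,\qquad m_0=z-m_1,\qquad L_1=\mu,\qquad L_0=R'-\mu .$$
By (14),
$$am_1-(p-1)L_1=\mu+D\in[0,m_1],\qquad am_0-(p-1)L_0=R'+e_A-\mu-D\in[0,m_0].$$
So, for $\ell=0,1$, the number $(p-1)L_\ell$ is a sum of $m_\ell$ terms, each equal to $a-1$ or $a$.

> **Algorithm 2: Assignment with a special row and column**
>
> 1. Give $k$ nodes the translates from Lemma 4. Divide the other $z$ nodes into groups $0$ and $1$, of sizes $m_0$ and $m_1$.
> 2. For $\ell=0,1$, cut the sequence $0,1,\dots,(p-1)L_\ell-1$ into $m_\ell$ consecutive runs of length $a-1$ or $a$. Give each node of group $\ell$ one run, reduced modulo $p-1$, as its ordinary rows. Add the special row if the run has length $a-1$.
> 3. Sort these $z$ nodes by the first ordinary row of their runs, placing shorter runs first in case of a tie.
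> 4. In this order, give each node the next terms of the sequence $0,1,\dots,(q-1)C'-1$, reduced modulo $q-1$, as its ordinary columns. A node of group $0$ takes $b$ terms. A node of group $1$ takes $b-1$ terms and the special column.

Step 4 uses the whole sequence, since $zb-m_1=(q-1)C'$. No node receives a row or a column twice, since $a\le p-1$ and $b\le q-1$.

We now count the coverage by the $z$ additional rectangles. An ordinary row $u$ belongs to $L_0+L_1=R'$ of them, of which $\mu$ are in group $1$. So its cell in the special column is covered $\mu$ times.

The runs that contain $u$ are those of length $a$ starting at $u-a+1$, and all those starting at $u-a+2,\dots,u$. Their nodes are cyclically consecutive in the order of Step 3. In Step 4 they receive $R'b-\mu=(q-1)\mu$ cyclically consecutive terms, so they receive each ordinary column exactly $\mu$ times.

Each ordinary column belongs to $C'$ additional rectangles. Its cell in the special row is therefore covered $aC'-(p-1)\mu=\mu$ times. The remaining cell is covered $am_1-(p-1)\mu=\mu+D$ times.

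Together with the translates, every cell is thus covered at least $\mu+ab=\lambda$ times. It follows that every row meets at least $\lambda q/b=R\ge s+q$ rectangles, and every column meets at least $\lambda p/a=C\ge s+p$. Since also $n\ge k+s$, Lemma 4 applies. ∎
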